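# Exact extrapolation of low-temperature series for the square lattice spin-1 Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The correction terms of the finite-lattice method for the square lattice spin-1 Ising model are shown to resum, in an arbitrary field, into one exponential and a family of polynomials of low degree. This proves at all orders the extrapolation formulae conjectured by Jensen and Guttmann. It also gives a stronger procedure: data with cut-off $r$, which are directly correct to order $3r$, determine the series to order $\lfloor(18r-14)/5\rfloor$. For the cut-off $r=33$ this is order 116 for the specific heat, spontaneous magnetisation and susceptibility, compared with the conjectural orders 113, 113 and 112 reached previously.

## 1. Introduction

The longest low-temperature series for the square lattice spin-1 Ising model known to us are those of Jensen and Guttmann [1]. They used the finite-lattice method [2, 3] to order 99 and obtained 13–14 further terms by fitting formulae to the differences between successive approximants, following Baxter and Guttmann [4]. These formulae were inferred from the data, as were two further layers of formulae for their leading coefficients. In this paper we prove all three layers. They follow from a single resummed formula which has, asymptotically, a third as many unknowns per order and so extracts more terms from the same data. We have not carried out the numerical fit, and we report no new series coefficients or critical parameters.

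The closest rigorous work we know is that of Bousquet-Mélou [5] on the first correction terms for directed percolation. Our proof borrows the shape of minimal inscribed polyominoes from Goupil, Cloutier and Nouboud [6], the contraction of repeated slices from Asinowski, Barequet and Zheng [7], and the use of break points from Ornstein–Zernike theory [8]. The subexponential algorithms known for other series [9, 10] address a different question, the cost of direct calculation.

## 2. The series expansion technique

The model has spins $\sigma_i=0,\pm1$ and Hamiltonian
$$\mathcal H=J\sum_{\langle ij\rangle}(1-\sigma_i\sigma_j)+h\sum_i(1-\sigma_i).$$
Put $u=e^{-J/k_BT}$, $\mu=e^{-h/k_BT}$ and $x=1-\mu$. All series are formal in $u$, with coefficients polynomial in $\mu$. The partition function per site is $Z=Z_0+xZ_1+x^2Z_2+\cdots$, and $Z_0,Z_1,Z_2$ give the specific heat, magnetisation and susceptibility to the same order [1].

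Let $Z_{m_1m_2}$ be the partition function of an $m_1\times m_2$ rectangle with all outside spins equal to $+1$. The approximant $\ln Z^{(r)}$ is the sum of the $\ln Z_{m_1m_2}$ with weights $1,-3,3,-1$ for $m_1+m_2=r,r-1,r-2,r-3$ respectively [3]. We study
$$D_r=\ln Z^{(r+1)}-\ln Z^{(r)}.$$

With $q_i=1-\sigma_i$ the Boltzmann weight is $\prod_i(u^4\mu)^{q_i}\prod_{\langle ij\rangle}u^{-q_iq_j}$. We split the bond factor as
$$u^{-qq'}=1+fg_qg_{q'}+\tilde f\,\delta_{q2}\delta_{q'2},$$
where $f=u^{-1}-1$, $g_0=0$, $g_1=1$, $g_2=1+u^{-1}$ and $\tilde f=u^{-4}(1-u)(1-u^2)$.

Expanding the product turns $Z_{m_1m_2}$ into a sum over sets of vertex-disjoint *polymers*. A polymer is a connected subgraph of the lattice. Its vertices, called *particles*, are *light* ($q=1$) or *heavy* ($q=2$) and have weight $(u^4\mu)^q$. Its bonds are *thin*, with weight $fg_qg_{q'}$, or *thick*, with weight $\tilde f$. Thick bonds join heavy particles only. Mayer's expansion gives
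$$\ln Z_{m_1m_2}=\sum_{k\ge1}\frac1{k!}\sum_{\gamma_1,\dots,\gamma_k}\sum_K(-1)^{|K|}\prod_i w(\gamma_i),$$
where $K$ is a connected graph on $\{1,\dots,k\}$ with $|K|$ edges, each joining two polymers that share a site. We call a term of this sum a *diagram*. Particles of different polymers count as distinct. The weight $w$ of a diagram is $u^E$ times a polynomial, where
$$E=4\sum_{\rm particles}q-\sum_{\rm thin}(q+q'-1)-4\,\#\{\text{thick bonds}\}.$$

A diagram with bounding box $m_1\times m_2$ has *size* $r=m_1+m_2-1$ and *excess* $\epsilon=E-3r-1$. Counting its positions in each rectangle shows that $D_r$ is the total weight of the diagrams of size $r$, taken up to translation.

The box has $r-1$ *lines* separating consecutive rows or columns, and each is crossed by a bond. A line is *simple* if exactly one bond crosses it and that bond is thin. Deleting this bond splits one polymer in two and splits $K$ at the corresponding vertex. Conversely, any two diagrams with marked particles on facing sides can be joined by a thin bond. The numbers of labellings agree, because
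$$\frac{k}{k!}\binom{k-1}{k_1-1}=\frac{k_1}{k_1!}\,\frac{k_2}{k_2!},\qquad k=k_1+k_2-1.$$
Sums of weights therefore factorise across a simple line, with a factor $fg_qg_{q'}$ for the bond.

**Lemma 1.** *A diagram has at most $\epsilon$ non-simple lines.*

*Proof.* In a column $c$ the particles and vertical bonds form $\phi_c\ge1$ disjoint paths. The heavy particles and the vertical bonds between them form $\psi_c$ paths. Define the same numbers for rows, and put $\rho_c=\phi_c+\psi_c-1$. Let $e_\ell$ count the thin bonds across the line $\ell$ whose ends have equal $q$.

The number of paths is the number of particles minus the number of bonds. Hence $E=2\sum_c(\phi_c+\psi_c)+\sum_\ell e_\ell$, where $c$ runs over rows and columns, and
$$\epsilon=2\sum_c\rho_c+\sum_\ell(e_\ell-1)\ge\sum_\ell\pi_\ell,\qquad \pi_\ell=\rho_c+\rho_{c'}+e_\ell-1 .$$
Here $c,c'$ lie on the two sides of $\ell$. Each $\pi_\ell$ is non-negative, since $e_\ell=0$ forces a heavy particle next to $\ell$.

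Call $\ell$ *deficient* if it is non-simple and $\pi_\ell=0$. Suppose that it is vertical. No bond across it has two heavy ends, as that would give $\pi_\ell\ge1$, so at least two bonds cross it. This rules out $e_\ell=1$, $\rho_c=\rho_{c'}=0$. Thus $e_\ell=0$, one adjacent column is a single light path, and the other has $\psi=1$.

Take the lowest bond across $\ell$, in row $y$, and assign $\ell$ to the line $\ell'$ just above that row. A second bond crosses $\ell$ higher up. So the light end of the chosen bond carries a light–light bond across $\ell'$, and the heavy end carries a heavy–heavy bond across $\ell'$.

Suppose $j\ge1$ lines are assigned to $\ell'$. Their chosen bonds form a forest on the $\psi_y$ heavy paths of row $y$ and at most $e_{\ell'}$ light particles. Hence $j\le\psi_y+e_{\ell'}-1$. Row $y+1$ contains a heavy particle, so $\pi_{\ell'}\ge\psi_y+e_{\ell'}\ge j+1$. Thus $\pi_{\ell'}$ pays for $\ell'$ and for every line assigned to it. Horizontal deficient lines are treated in the same way. ∎

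## 3. Extrapolation of series

Put
$$\kappa=\mu(1-u),\qquad \delta_s=\max\{3+\lfloor s/2\rfloor,\ 2+\lfloor 2s/3\rfloor\}.$$
The following result is proved in section 4.

**Theorem 1.** *There are series $A,\Lambda\in\mathbb Q[\mu][[u]]$ and polynomials $p_s(r)$ over $\mathbb Q[\mu]$, of degree at most $\delta_s$, such that for every $r\ge1$*
$$D_r=u^{3r+1}\kappa^r\Big[A\Lambda^r+\sum_{s\ge0}u^sp_s(r)\Big]+O(u^{4r}).\tag{1}$$
*The first terms are*
$$A=4+4(1+\mu)u+O(u^2),\qquad \Lambda=2+\tfrac52\mu u^2+O(u^3),$$
$$p_0(r)=\tfrac16\mu(r-2)(r-3)(r-4)-\tfrac12(r^3-r^2+10r+4).$$

Let $d_{n,s,r}$ be the coefficient of $x^nu^{3r+1+s}$ in $Z^{(r)}-Z^{(r+1)}$. This is the sign used in the formulae and tables of [1]. Theorem 1 gives the first correction term conjectured there,
$$d_{0,0,r}=-2^{r+2}+(r^3+3r^2+2r+18)/3,\qquad r\ge2,$$
and it gives the general formulae as well.

**Corollary.** *For all $n,s\ge0$ and $r\ge s+2$,*
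$$d_{n,s,r}=\frac1{6\,s!\,n!}\sum_{j=0}^{s+n+3}a_{n,s,j}r^j+\frac{2^r}{s!\,n!}\sum_{j=0}^{s+n}b_{n,s,j}r^j,\tag{2}$$
*with coefficients independent of $r$ and having the following properties.*

1. *The quantity $(-1)^{s+n}a_{n,s,s+n+3-k}$ is a polynomial in $s$ of degree at most $2k+\max(k-3,0)$. It equals $2$ for $k=0$.*
2. *There are constants $\beta_{n,k,j}$ with*
$$(-1)^{s+n}b_{n,s,s+n-k}=\frac1{(k+1)!\,4^{k-1}}\sum_{j=0}^{2k}\beta_{n,k,j}s^j .$$
3. *We have $\beta_{n,k,2k}=-3^k(k+1)$, and $3^{-k}\beta_{n,k,2k-p}$ is a polynomial in $k$ of degree at most $2p+1$.*

*Proof.* By lemma 1, $Z^{(r+1)}-Z^{(r)}=ZD_r+O(u^{6r+2})$, so (1) applies when $s\le r-2$. Write
$$\kappa^r=e^{-r(u+x)}e^{r\theta},\qquad(\kappa\Lambda/2)^r=e^{-r(u+x)}e^{r\theta'}.$$
The series $\theta,\theta'$ have no terms of total degree below 2 in $u,x$. The coefficient of $u^2$ in $\theta'$ is $\frac54-\frac12=\frac34$. With $(s)_i$ the falling factorial,
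$$s!\,n!\,[u^sx^n]\,e^{-r(u+x)}u^ix^jr^l=(-1)^{s+n-i-j}(s)_i(n)_j\,r^{s+n-i-j+l}.\tag{3}$$

A monomial $u^ix^jr^l$ of $Ze^{r\theta}\sum u^sp_s$ satisfies
$$l\le\max\{3+\tfrac12(i+j),\ 2+\tfrac23(i+j)\}.$$
It contributes to the coefficient $a$ with $k=3+i+j-l$, so $i+j\le\max(2k,3k-3)$. A monomial of $ZAe^{r\theta'}$ has $l\le\frac12(i+j)$. It contributes to the coefficient $b$ with $k=i+j-l$, so $i+j\le2k$. With (3) and the value of $p_0$, this proves (2) and properties 1 and 2.

For property 3, give a monomial the defect $\Delta=2k-i=i+2j-2l$. Apart from $\frac34ru^2$ and the constant 4, every monomial of $r\theta'$ or $ZA$ has $\Delta\ge1$ and $k\le2\Delta$. Factor out $e^{3ru^2/4}$. For fixed $\Delta$ and $j$, the coefficient in $ZAe^{r\theta'}$ is then $(3/4)^k/k!$ times a polynomial in $k$ of degree at most $2\Delta$. For $\Delta=0$ this polynomial is 4. Finally, the coefficient of $s^{2k-p}$ in $(s)_{2k-\Delta}$ is a Stirling number, which is a polynomial in $k$ of degree $2(p-\Delta)$. The normalisation of $\beta$ supplies the remaining factor $k+1$. ∎

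These are the functional forms on which the published extrapolation rests. (The prefactors of the polynomials in $s$ are printed in [1] with $s$ where the tables require $k$.) As a check, the first terms of $A$ and $\Lambda$ give $(-1)^sb_{0,s,s-1}=11s-3s^2$, in agreement with table 5 of [1].

Formula (2) has $2(s+n)+5$ unknowns at order $s$. Formula (1) has only $\delta_s+3$, whatever the value of $n$.

**Theorem 2.** *Let $r_m\ge15$ and $s^*=\lfloor(3r_m-19)/5\rfloor$. Suppose that $Z^{(r)}$ is known modulo $x^{n+1}$, to order $u^{3r+1+s^*}$, for each $r\le r_m$. Then $Z_0,\dots,Z_n$ are determined to order*
$$3r_m+1+s^*=\lfloor(18r_m-14)/5\rfloor$$
*by solving $s^*$ non-singular linear systems, each of size less than $r_m$.*

*Proof.* Work over $\mathbb Q[x]/(x^{n+1})$, where $\kappa$ is invertible. Write $A=\sum A_su^s$ and $\Lambda=\sum\Lambda_su^s$. For $1\le s\le r-2$, equation (1) gives
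$$[u^s]\,u^{-3r-1}\kappa^{-r}D_r=2^r(A_s+2r\Lambda_s)+p_s(r)+\cdots,$$
where the omitted terms involve only $A_j,\Lambda_j$ with $j<s$.

The functions $2^r,r2^r,1,r,\dots,r^{\delta_s}$ form a basis of solutions of the recurrence with characteristic polynomial $(z-2)^2(z-1)^{\delta_s+1}$. Any $\delta_s+3$ consecutive values of $r$ therefore determine $A_s$, $\Lambda_s$ and $p_s$.

The values $s+2\le r\le r_m-1$ are available, so we need $s+\delta_s\le r_m-5$. For $s\ge5$ we have $\delta_s=2+\lfloor2s/3\rfloor$, and the condition becomes $5s\le3r_m-19$. Since $s^*\ge5$ and $\delta_s$ is non-decreasing, the condition holds for every $s\le s^*$. Equation (1) now supplies $\sum_{r\ge r_m}D_r=\ln Z-\ln Z^{(r_m)}$ to the stated order. ∎

The calculation in [1] had $r_m=33$ and retained each $Z^{(r)}$ to order $u^{3r+20}$. It therefore meets the hypothesis with $s^*=16$. Table 1 compares the procedures.

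**Table 1.** Order of the series determined by the finite-lattice data with $r_m=33$.

| Procedure | $Z_0$ | $Z_1$ | $Z_2$ |
|---|---|---|---|
| No extrapolation | 99 | 99 | 99 |
| Direct fit of (2) | 108 | 108 | 107 |
| Iterated fit in [1] | 113 | 113 | 112 |
| Theorem 2 | 116 | 116 | 116 |

## 4. Analysis of the diagrams

Give each diagram the reduced weight
$$\omega=\frac{w\,\tau_1^{m_1-1}\tau_2^{m_2-1}}{\mu u^4(u^3\kappa)^{r-1}},$$
and let $G(\tau_1,\tau_2)=\sum\omega$. A diagram has at least $r$ particles, so $\omega$ is $u^\epsilon\tau_1^{m_1-1}\tau_2^{m_2-1}$ times an element of $\mathbb Q[\mu][[u]]$. Also
$$D_r=\frac{u^{3r+1}\kappa^r}{1-u}\,[\tau^{r-1}]\,G(\tau,\tau).\tag{4}$$
We determine the behaviour of $G(\tau,\tau)$ at $\tau=\frac12$, $1$ and $\infty$.

### 4.1. Pieces and runs

The bonds across simple lines are the *cut bonds*. Deleting them leaves diagrams that we call *pieces*.

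The simple lines divide the box into $p\times p'$ cells, whose rows and columns we call *slabs*. There are $p+p'-1$ pieces, each within one cell. A connected set of cells meeting every slab has at least $p+p'-1$ members, so no two pieces share a cell.

The pieces and cut bonds form a tree that crosses each simple line once. Consequently the horizontal cut bonds all lie on one path. Let $H$ be the shortest such path, and define $V$ likewise for the vertical cut bonds. Both paths are monotone in both coordinates.

Their intersection is the *trunk*, a path from a piece $X$ to a piece $X'$. A cut bond belongs to the trunk exactly when there are cut bonds perpendicular to it on both sides of it. The rest of the tree consists of at most four straight *arms*: left, right, bottom and top. If the whole tree is straight, we take $X=X'$ to be an end piece.

A diagram with $X\ne X'$ is either *rising* or the mirror image of a rising diagram. In a rising diagram the trunk steps right and up from $X$. The left and bottom arms are attached to $X$, and the other two to $X'$.

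Let $k_\ell$ be the number of pieces crossing a non-simple line $\ell$. The line is *shared* if $k_\ell\ge2$. Let $\eta(P)$ count the cut bonds attached to heavy particles of the piece $P$, and define its *cost*
$$c(P)=\epsilon(P)-\eta(P)+\sum_{\ell\text{ crossed by }P}\frac{3(k_\ell-1)}{k_\ell}.$$
We have $E=1+\sum_P(E(P)-\eta(P)-1)$ and $\sum_Pr(P)=r+\sum_\ell(k_\ell-1)$. Hence $\epsilon=\sum_Pc(P)$.

Attaching one light particle to $P$ along each of its cut bonds produces a diagram of excess $\epsilon(P)-\eta(P)$. By lemma 1,
$$\epsilon(P)-\eta(P)\ge\#\{\text{lines that are non-simple in }P\text{ alone}\}.\tag{5}$$

A piece is *plain* if it is a single light particle, in which case its cost is zero. A *bead* is a non-plain piece other than $X$ and $X'$, so it has at most two cut bonds.

**Lemma 2.** *Every piece costs at least $\frac32$ for each shared line it crosses. A bead that crosses no shared line costs at least $2$.*

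*Proof.* The first claim follows from (5). In the second case all lines of $P$ are non-simple in $P$ alone, so (5) suffices if $r(P)\ge3$. If $r(P)=1$ then $E(P)\ge8$, giving $c(P)\ge2$. If $r(P)=2$ then $E(P)\ge12$, giving $c(P)\ge3$. ∎

With $N$ the number of beads, the *surplus* $\epsilon-\frac32N$ is therefore non-negative.

Divide the tree at $X$, $X'$, the beads and the corners of the trunk. The resulting straight paths are the *runs*, and their inner pieces are plain. A run can be given any positive length without changing the rest of the structure.

Since $u^4\mu f=u^3\kappa$, an extra step multiplies $\omega$ by $\tau_1$ in a horizontal run and by $\tau_2$ in a vertical run. Summing over the length thus replaces the factor $\tau_i$ of a run of length one by
$$\xi_i=\tau_i/(1-\tau_i).$$
An arm is *open* if it ends in a plain piece. It has one run for each bead, and one more if it is open.

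### 4.2. Breaks

A trunk bond of a rising diagram is a *break* if no line is crossed both by a piece before it and by a piece after it. Breaks in mirror images are defined by reflection.

Equivalently, everything before the bond lies weakly below and to the left of its first end, and everything after it lies weakly above and to the right of its second end. To see this, take a horizontal bond. The earlier pieces reach below its row and the later pieces reach above it, so a violation makes both cross a line next to that row.

In any run, all bonds are breaks or none are. A run ending at a plain corner of the trunk consists of breaks, because the two simple lines at that corner separate the earlier pieces from the later ones.

Cutting at every break leaves an *initial part*, a sequence of *middle parts* and a *final part*. Different parts cross no common line. The pieces of a part, their costs and the absence of further breaks therefore depend only on that part and, for an end part, on the direction of the adjacent break. So the parts can be chosen independently.

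The excess of a part means the total cost of its pieces. Its reduced weight includes a factor $g_q$ for each attached break. As in (5), the excess bounds the number of its non-simple lines.

Let $I$ be the sum over middle parts. Let $L_1$ and $L_2$ be the sums over initial parts followed by a horizontal and a vertical break respectively. Final parts are initial parts turned through $180^\circ$. If $U$ is the sum over diagrams without breaks, then
$$G=U+2\left[\tau_1L_1^2+\tau_2L_2^2+\frac{(\tau_1L_1+\tau_2L_2)^2I}{1-(\tau_1+\tau_2)I}\right].\tag{6}$$

**Lemma 3.** *An initial part, or a diagram without breaks, has at most $o+\frac23\epsilon$ runs, where $o$ is its number of open arms. A middle part other than a plain piece has at most $\frac23\epsilon-1$ runs.*

*Proof.* A trunk run that is not made of breaks has both ends among $X$, $X'$ and the beads. So a non-plain middle part has $N-1$ runs. An initial part, or a diagram with $X=X'$, has $N+o$ runs. Lemma 2 settles these cases.

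There remains a rising diagram without breaks. It has $N+o+1$ runs, so we must show that its surplus is at least $\frac32$. Suppose not. Then:

- (a) neither $X$ nor $X'$ crosses a shared line;
- (b) no bead crosses two shared lines;
- (c) no line is crossed by $k\ge3$ pieces, since these would cost at least $3(k-1)\ge\frac32k+\frac32$.

By symmetry we may take the first trunk bond to be horizontal. Then $X$ has a bottom arm and touches the lowest row of its horizontal slab. The trunk pieces cross every internal line of this slab.

Let $\ell$ be the highest line crossed by $X$ or the left arm. The first bond is not a break, so the later pieces cross some line no higher than $\ell$. They also reach above the slab, so they cross $\ell$. By (a) and (c), $\ell$ is crossed by one bead of the left arm, one trunk bead $P$, and nothing else. The trunk pieces before $P$ lie below $\ell$.

The trunk bond following $P$ is not a break either. So some line $\ell'\ne\ell$ is crossed by a piece $Q$ before this bond and a piece $Q'$ after it. By (b), $Q\ne P$.

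The bond cannot be vertical, since $P$ is the only earlier piece in its vertical slab. It is therefore horizontal, and $\ell'$ lies in the slab of $X$, below $\ell$. By (a), $X$ does not cross $\ell'$. Then $\ell'$ is crossed by the left arm, by the trunk on its way from $X$ to $P$, and by $Q'$. This contradicts (c). ∎

At a given excess, the numbers of runs and of non-simple lines in a part or in a diagram without breaks are now both bounded. Apart from the lengths of the runs, only finitely many possibilities remain. Thus:

(∗) *The coefficient of $u^s$ in each of $U,L_1,L_2,I$ is a polynomial in $\tau_1,\tau_2,\xi_1,\xi_2$, of total degree at most $s$ in $\tau_1,\tau_2$.*

Lemma 2 also gives $I=1+O(u^2)$.

### 4.3. The pole at τ = 1

Lemma 3 bounds the order of this pole by $4+2s/3$. A cancellation improves the bound, and accounts for the term $\max(k-3,0)$ observed in [1].

**Lemma 4.** *The coefficient of $u^s$ in $G(\tau,\tau)$ has a pole of order at most $\delta_s+1$ at $\tau=1$.*

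*Proof.* Expand in $y_i=1-\tau_i$ and give $u^sy_1^iy_2^j$ the *grade* $\frac23s+i+j$. For a sum $F$ over diagrams write $\hat F=y_1^2y_2^2F$. We use $\equiv$ for equality up to monomials of grade at least 1.

Lemma 3 gives $I\equiv1$, so the denominator in (6) is $\equiv-1$. It also shows that $\hat G$ has no monomial of negative grade, and that $\hat G\equiv\hat S$. Here $S$ is the sum over diagrams with four open arms, that is, with four plain leaves.

*Step 1: removing the beads from the horizontal arms.* An *insert* is a non-plain diagram with no simple vertical line, with a marked particle on each of its left and right sides. Let $B$ be the sum of the reduced weights of inserts, with a factor $g_q$ for each mark and with $\tau_2$ replaced by $u^3\kappa$. This replacement reflects the fact that an insert will not add to the height of the box.

By (5), the coefficients of $B$ are polynomials in $\tau_1$. An insert lying in one row has order at least 2, by the proof of lemma 2, and any other has order at least 3. Put
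$$W_1=(1-\xi_1B)^{-1}.$$
The coefficient of $u^s$ in $W_1^{\pm1}$ has a pole of order at most $s/2$, so these series have non-negative grade. Define $W_2$ by exchanging the two directions.

Take a diagram counted by $S$ and replace its left arm by the end run of that arm. The deleted beads are inserts. Every horizontal line they cross is also crossed by the rest of the diagram, so the deletion preserves the height and can only make further horizontal lines simple.

The left arm consists of the pieces to the left of the first vertical slab containing a vertical cut bond. That slab contains the top or bottom leaf and is unchanged. The new diagram thus has four plain leaves, no beads in its left arm, and the same right arm. Let $S'$ be the sum over such diagrams.

Conversely, any sequence of inserts, each with an additional run, can be placed in the left arm of such a diagram. They become the beads of that arm, provided the top and bottom end runs are long enough for their outermost lines not to be crossed by an insert. Each insert contributes $\xi_1B$.

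Hence $W_1S'$ and $S$ differ only in the permitted lengths of these two runs. In $W_1S'$ each of their factors $\xi_2$ is replaced by $\tau_2^{-j}\xi_2$, where $j$ counts the lines of that run crossed by inserts. The difference $\tau_2^{-j}\xi_2-\xi_2$ has no pole at $\tau_2=1$, so every correction has one singular factor fewer.

If there is a break, the numbers $j$ depend only on the part containing the left arm. The corrections can therefore be summed as in (6), and lemma 3 gives $\hat S\equiv W_1\hat S'$. Repeating the argument on the right gives
$$\hat G\equiv W_1^2\hat S'',$$
where $S''$ counts the diagrams with four plain leaves and no beads in either horizontal arm.

*Step 2: the remaining horizontal runs.* Consider an initial part, or a rising diagram without breaks, that contributes to $S''$ and has a horizontal trunk run. Let $Q$ be the first piece of its first such run.

The bond leaving $Q$ is not a break, and the left arm has no beads. So $Q$ crosses a shared horizontal line. If $Q=X$, it contributes at least $\frac32$ to the surplus.

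Otherwise $Q$ is a corner, entered by a vertical bond that is not a break. It is the only piece after that bond in its vertical slab, so it also crosses a shared vertical line. It then costs at least 3, and again contributes at least $\frac32$ to the surplus.

In a diagram without breaks, the same applies to the last piece of the last horizontal trunk run, which is different from $Q$. In both cases the bound of lemma 3 improves by one, and these terms of $\hat S''$ are $\equiv0$. The same holds for final parts and mirror images.

Since $I\equiv1$, the only factors $\xi_1$ that remain are those of the two horizontal arms, and $y_1^2$ cancels their poles. Any further power of $y_1$ raises the grade to at least 1. Thus $\hat S''$ is equivalent to a series independent of $y_1$.

*Step 3: symmetry.* It follows that $\hat G/(W_1W_2)^2\equiv\hat S''/W_2^2$ is equivalent to a series independent of $y_1$. The left side is symmetric in $y_1,y_2$. Its monomials of grade below 1 therefore contain neither variable, and
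$$\hat G\equiv C(u)\,W_1^2W_2^2$$
for some series $C(u)$.

Now set $y_1=y_2$. At order $u^s$ the right side has a pole of order at most $s/2$. The omitted monomials have poles of order at most $2s/3-1$. Dividing by $y_1^2y_2^2$ proves the lemma. ∎

### 4.4. Proof of theorem 1

Set $\tau_1=\tau_2=\tau$, so that $\xi_1=\xi_2=\xi$ and $L_1=L_2=L$. Equation (6) becomes
$$G=U+\frac{4\tau L^2}{1-2\tau I}.$$
The function $\xi$ is bounded at infinity, and
$$\frac{\tau}{1-2\tau I}=\frac{\tau}{1-2\tau}\sum_{j\ge0}\left(\frac{2\tau(I-1)}{1-2\tau}\right)^j.$$
By (∗), the coefficient of $u^s$ in $G$ is therefore $O(\tau^s)$ as $\tau\to\infty$.

Let $\mathcal R=\mathbb Q[\mu,\tau,(1-\tau)^{-1}][[u]]$, which contains $U$, $L$ and $I$. Iteration gives a unique solution $\tau_0=\frac12+O(u^2)$ of $2\tau_0I(\tau_0)=1$. Put $\Lambda=1/\tau_0$.

For any $F\in\mathcal R$, the difference $F(\tau)-F(\tau_0)$ is divisible by $\tau-\tau_0$ in $\mathcal R$. Hence $1-2\tau I=(1-\Lambda\tau)\Phi$, where $\Phi=1+O(u^2)$ is a unit of $\mathcal R$, and
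$$G=\frac{A'}{1-\Lambda\tau}+R,\qquad A'=\frac{4\tau_0L(\tau_0)^2}{\Phi(\tau_0)},\qquad R\in\mathcal R.$$

Each $u$-coefficient of the first term is regular at $\tau=1$ and vanishes at infinity. So $[u^s]R$ is a polynomial in $\tau$ of degree at most $s$ plus a principal part at $\tau=1$. By lemma 4 the latter has order at most $\delta_s+1$.

For $r\ge s+2$, the coefficient of $\tau^{r-1}$ in $[u^s]R$ is therefore a polynomial in $r$ of degree at most $\delta_s$. Substituting in (4) gives (1), with $A=A'/((1-u)\Lambda)$. Multiplication by $(1-u)^{-1}$ preserves the degree bounds, because $\delta_s$ is non-decreasing.

It remains to find the first terms. At excess zero every line is simple, and each piece is either plain or a heavy particle with four cut bonds. At excess one, an initial part has no beads and $X$ is a heavy particle with three cut bonds. Other choices of $X$ are excluded by the estimates in lemma 2. Thus
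$$U=1+2\xi+(2\xi+\xi^2)^2+\mu\xi^4+O(u),\qquad L=\xi(1+\xi)+\mu u\xi^2+O(u^2).$$
These give the stated values of $p_0$ and $A$. The term $\mu\xi^4$ counts crosses of zero spins with a spin $-1$ at the centre, and is the source of the $\mu$-dependent term in $p_0$.

A middle part of excess 2 is a single bead $P$, with its two breaks attached at opposite corners. By (5) and the proof of lemma 2, its size is 1 or 3. Size 1 gives a single heavy particle, which contributes $\mu u^2$.

For size 3, every site lies on at least two sides of the box. If $P$ had heavy particles, they would touch more than $\eta(P)$ sides. Attaching a light particle to a heavy one on each of these sides, lemma 1 would give $\epsilon(P)-\eta(P)\ge3$. So all particles are light, $E(P)=12$, and both lines are crossed at least twice. Two or more polymers would give $E(P)\ge14$, so $P$ is the square of four light particles. Therefore
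$$I=1+\mu u^2(1+\tau^2)+O(u^3),\qquad \Lambda=2I(\tau_0)=2+\tfrac52\mu u^2+O(u^3).$$
This completes the proof. ∎
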